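# Quantum correlations from $k$-AOU spaces: a finite-dimensional proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araiza, Russell and Tomforde proved that the finite-dimensional quantum correlations are exactly those given by states on quantum $k$-Archimedean order unit spaces. Their proof passes through injective envelopes and C\*-envelopes. We prove the theorem directly from the definitions, using only linear algebra and finite-dimensional convexity. We dilate the abstract projections one at a time, and a pigeonhole argument shows that $k$ rounds of this are enough.

## 1. The theorem

We use the definitions of [ART, Definitions 3.1, 6.5 and 7.1].

A **$k$-AOU space** $(V,C,e)$ consists of a complex $*$-vector space $V$, a proper convex cone $C$ of hermitian elements of $M_k(V)$, and a hermitian element $e\in V$. Writing $e_k=I_k\otimes e$, we require:

- $\alpha^*C\alpha\subseteq C$ for all $\alpha\in M_k$;
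- for each hermitian $X\in M_k(V)$ there is $r>0$ with $re_k-X\in C$;
- if $X+re_k\in C$ for all $r>0$, then $X\in C$.

For $v\in V$, write $v\ge0$ if $I_k\otimes v\in C$. A **state** is a linear functional $\varphi$ on $V$ with $\varphi(e)=1$ and $\varphi(v)\ge 0$ whenever $v\ge0$.

For $0\le q\le e$, let $C[q]$ be the set of hermitian $X\in M_k(V)$ with the following property. For every $\varepsilon>0$ there is $t>0$ such that, for all $\alpha,\beta\in M_k$, the matrix
$$
T=(\alpha+\beta)^*X(\alpha+\beta)+(\varepsilon\alpha^*\alpha+t\beta^*\beta)\otimes q+(\varepsilon\beta^*\beta+t\alpha^*\alpha)\otimes(e-q) \tag{1}
$$
lies in $C$. The element $q$ is an **abstract projection** if $C[q]=C$.

A **quantum $k$-AOU space** is a $k$-AOU space spanned by abstract projections $Q(ab|xy)$, where $a,b\in[m]$ and $x,y\in[n]$, such that

- $\sum_{a,b}Q(ab|xy)=e$ for all $x,y$;
- $\sum_bQ(ab|xy)$ does not depend on $y$, and $\sum_aQ(ab|xy)$ does not depend on $x$.

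A correlation $p$ is **quantum**, written $p\in C_q(n,m)$, if
$$p(ab|xy)=\langle\xi,E_{xa}F_{yb}\,\xi\rangle .$$
Here $\xi$ is a unit vector in a finite-dimensional Hilbert space, $(E_{xa})_a$ and $(F_{yb})_b$ are projection-valued measures on that space, and every $E_{xa}$ commutes with every $F_{yb}$.

> **Theorem A** ([ART, Theorem 7.4]). Let $n,m\in\mathbb N$. A correlation $p$ lies in $C_q(n,m)$ if and only if there are $k\in\mathbb N$, a quantum $k$-AOU space with generators $Q(ab|xy)$, and a state $\varphi$ on it such that $p(ab|xy)=\varphi(Q(ab|xy))$ for all $a,b,x,y$.

### Previous work

The difficulty lies in the "if" direction. The hypothesis $C[q]=C$ concerns one generator at a time. The conclusion needs all the generators to become projections simultaneously, on a finite-dimensional space.

The proof in [ART] has five stages.

1. It extends $V$ to a $k$-minimal operator system, using Xhabli's theory [X].
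2. It shows that the C\*-envelope is $k$-minimal, using Hamana's injective envelope [H].
3. It applies the theorem of Araiza and Russell [AR1, Theorem 5.8] that abstract projections are projections in the C\*-envelope.
4. It embeds the C\*-envelope in a product of matrix algebras, using pure states and GNS representations.
5. It returns to finite dimensions by a version of Carathéodory's theorem for infinite convex combinations.

The shortest route I know from the literature streamlines stages 2, 4 and 5. The C\*-envelope is a quotient of a subalgebra of some $M_k(C(\Omega))$, so its irreducible representations have dimension at most $k$; see Dannemüller and Netzer [DN, Remark 2.4 and Theorem 4.1]. One can then finish by extending pure states, or by the finite-dimensional dilation theorem of Hartz and Lupini [HL, Theorem 1.5]. This route still needs the $k$-minimal operator system, the existence of the C\*-envelope, and the Araiza–Russell theorem. The last two are what make the generators projections simultaneously.

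### What is new

The contribution of this paper is a proof of Theorem A that uses none of those results. It involves no operator system structure, no envelope, no extension theorem and no infinite-dimensional space. Beyond linear algebra and the Bolzano–Weierstrass theorem, it uses two facts about $\mathbb R^d$:

- a point outside a closed convex set is strictly separated from it by a hyperplane;
- the convex hull of a compact set is compact.

Section 3 handles one projection by a limit argument and a separation argument. Section 4 replaces the C\*-envelope by the pigeonhole principle. The envelope theorems of [ART] are of independent interest, and they are neither used nor reproved here.

Some ingredients are familiar. Lemma 1 is the standard correspondence between functionals on $M_k(V)$ and maps into $M_k$ [P, Chapter 6]. Lemma 2 is a bounded-dimension counterpart of the study of compressions in [AR1]. The reduction to ordinary convexity in Lemma 3 follows Webster and Winkler [WW] and [HL]. Dilating in successive rounds is the method used to construct maximal dilations [DM, DK], and [AR2] has a related inductive construction of cones. Those constructions pass to an infinite limit, whereas ours stops after $k$ rounds. Everything we need from these ideas is proved below.

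## 2. Blocks

In Sections 2–4, $(V,C,e)$ is a finite-dimensional $k$-AOU space. Inner products are linear in the second variable, and $\delta_1,\dots,\delta_k$ is the standard basis of $\mathbb C^k$. For a linear map $\Phi:V\to B(H)$ and $\eta\in H^k$, put $\Phi_k(X)=[\Phi(X_{ij})]$ and
$$\omega_{\Phi,\eta}(X)=\langle\eta,\Phi_k(X)\eta\rangle=\sum_{i,j}\langle\eta_i,\Phi(X_{ij})\eta_j\rangle .$$
We repeatedly use the following fact about matrices:
$$A\ge0\ \text{ and }\ \langle\xi,A\xi\rangle=0\quad\Longrightarrow\quad A\xi=0. \tag{2}$$

**Definition.** A **block** is a linear map $\Phi:V\to B(H)$ with $1\le\dim H\le k$, such that $\Phi(e)=1$ and $\Phi_k(X)\ge0$ for all $X\in C$. A **model** is a finite direct sum of blocks. A model $\Phi$ is **$q$-sharp** if $\Phi(q)$ is a projection. A model on $K\supseteq H$ **dilates** $\Phi$ if its compression to $H$ is $\Phi$.

We record three observations.

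**(a)** The compression of a block to a nonzero subspace is a block.

**(b)** The blocks on $\mathbb C^d$ form a compact set. The defining conditions are closed. Each hermitian $v$ satisfies $-re\le v\le re$ for some $r$, so $\Phi(v)$ is hermitian with $\|\Phi(v)\|\le r$ for every block $\Phi$.

**(c)** A state $\varphi$ is a block on $\mathbb C$. Indeed, for $X\in C$ and $h\in\mathbb C^k$ we have $I_k\otimes h^*Xh=\sum_i(h\delta_i^*)^*X(h\delta_i^*)\in C$. Hence $h^*\varphi_k(X)h=\varphi(h^*Xh)\ge0$.

**Lemma 1.** *If $X\in M_k(V)$ is hermitian and $X\notin C$, then $\omega_{\Phi,\eta}(X)<0$ for some block $\Phi$ and some $\eta$.*

*Proof.* In finite dimensions the order unit $e_k$ is an interior point of $C$. So if $Y\in\overline C$, then $Y+re_k\in C$ for all $r>0$, whence $Y\in C$. Thus $C$ is closed, and separation gives a linear functional $\omega$ on $M_k(V)$ with $\omega\ge0$ on $C$ and $\omega(X)<0$.

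Define $G:V\to M_k$ by $G(v)_{ij}=\omega(\delta_i\delta_j^*\otimes v)$. If $h=(h_1,\dots,h_k)$ lists the rows of $\alpha\in M_k$, then
$$\langle h,G_k(Y)h\rangle=\omega(\alpha^*Y\alpha).$$
So $G_k(Y)\ge0$ for all $Y\in C$.

Let $R=G(e)^{1/2}$ and let $H$ be its range. For hermitian $v$ we have $rG(e)\pm G(v)\ge0$ for some $r$. Hence $G(v)$ is hermitian and, by (2), vanishes on $\ker G(e)=H^\perp$. Thus all values of $G$ are supported on $H$, and $H\neq0$ because $\omega\ne0$.

Now $\Phi(v)=R^{-1}G(v)R^{-1}$, with the inverses taken on $H$, defines a block on $H$. For $\eta_i=R\delta_i$ we get $\langle\eta_i,\Phi(v)\eta_j\rangle=G(v)_{ij}$, so $\omega_{\Phi,\eta}=\omega$. ∎

## 3. One projection

**Lemma 2.** *Let $0\le q\le e$. A hermitian $X\in M_k(V)$ lies in $C[q]$ if and only if $\Phi_k(X)\ge0$ for every $q$-sharp block $\Phi$.*

*Proof.* Let $\Phi$ be a block on $H$ and let $\eta\in H^k$. Scalar $k\times k$ matrices act on $H^k$. Put $u=\alpha\eta$, $w=\beta\eta$ and $P=I_k\otimes\Phi(q)$, so that $0\le P\le1$. Expanding (1) gives
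$$
\omega_{\Phi,\eta}(T)=\omega_{\Phi,u+w}(X)+\varepsilon\big(\|u\|^2+\|w\|^2\big)+(t-\varepsilon)D, \tag{3}
$$
where
$$D=\langle u,(1-P)u\rangle+\langle w,Pw\rangle\ge0 .$$

Suppose that $X\in C[q]$ and that $\Phi$ is $q$-sharp. Since $\dim H\le k$, we can choose $\eta$ whose entries span $H$. Given $\zeta\in H^k$, we can then choose $\alpha,\beta$ so that $u=P\zeta$ and $w=(1-P)\zeta$. Now $D=0$, so (3) gives $\omega_{\Phi,\zeta}(X)+\varepsilon\|\zeta\|^2\ge0$ for every $\varepsilon>0$. Thus $\Phi_k(X)\ge0$.

Suppose instead that $X\notin C[q]$. Then there is $\varepsilon>0$ such that, for each integer $t>\varepsilon$, some choice of $\alpha,\beta$ gives $T\notin C$. By Lemma 1, there are a block $\Phi^{(t)}$ and vectors $u_t,w_t$ that make the right side of (3) negative. Rescale so that $\|u_t\|^2+\|w_t\|^2=1$. By (b), we may pass to a subsequence along which the blocks act on the same $\mathbb C^d$ and $(\Phi^{(t)},u_t,w_t)$ converges, say to $(\Phi,u,w)$.

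The first two terms on the right of (3) stay bounded, while $t-\varepsilon\to\infty$. So the limit satisfies
$$D=0,\qquad \omega_{\Phi,u+w}(X)\le-\varepsilon .$$
By (2), $Pu=u$ and $Pw=0$. Hence all entries of the nonzero vector $u+w$ lie in
$$L=\ker(1-\Phi(q))\oplus\ker\Phi(q).$$
The compression $\Psi$ of $\Phi$ to $L$ is a $q$-sharp block, and $\omega_{\Psi,u+w}(X)<0$. ∎

**Lemma 3.** *If $q$ is an abstract projection, then every model dilates to a $q$-sharp model.*

*Proof.* By taking direct sums, it suffices to dilate a single block $\Phi$ on $H$. Let $\eta_1,\dots,\eta_d$ be an orthonormal basis of $H$, and put
$$\eta=(\eta_1,\dots,\eta_d,0,\dots,0)\in H^k.$$
Let $S$ be the set of functionals $\omega_{\Psi,\zeta}$ where $\Psi$ is a $q$-sharp block and $\|\zeta\|^2=d$. Sharpness is a closed condition, so $S$ is compact by (b), and therefore its convex hull is compact.

We claim that $\omega_{\Phi,\eta}$ lies in this convex hull. Otherwise, separation gives a hermitian $X$ and $c\in\mathbb R$ with
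$$\omega_{\Phi,\eta}(X)<c\le\sigma(X)\qquad\text{for all }\sigma\in S.$$
All these functionals take the value $d$ at $e_k$. So, after subtracting a multiple of $e_k$ from $X$, we may assume $c=0$. Lemma 2 then gives $X\in C[q]=C$, contradicting $\omega_{\Phi,\eta}(X)<0$.

Thus $\omega_{\Phi,\eta}$ is a finite convex combination $\sum_s\lambda_s\,\omega_{\Psi^{(s)},\zeta^{(s)}}$ of elements of $S$. This equals $\omega_{\Psi,\zeta}$ for the $q$-sharp model $\Psi=\bigoplus_s\Psi^{(s)}$ and the vector $\zeta=\bigoplus_s\sqrt{\lambda_s}\,\zeta^{(s)}$. Evaluating at $\delta_i\delta_j^*\otimes v$ gives
$$\langle\eta_i,\Phi(v)\eta_j\rangle=\langle\zeta_i,\Psi(v)\zeta_j\rangle\qquad(v\in V,\ \ i,j\le d).$$
The case $v=e$ shows that $\zeta_1,\dots,\zeta_d$ are orthonormal. Identifying $\eta_i$ with $\zeta_i$, we see that $\Psi$ dilates $\Phi$. ∎

## 4. All projections at once

**Theorem B.** *Let $q_1,\dots,q_N$ be abstract projections in a finite-dimensional $k$-AOU space. Every model dilates to a model that is $q_i$-sharp for all $i$.*

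*Proof.* Start with a model on $H_0$. A *round* consists of applying Lemma 3 for $q_1,\dots,q_N$ in turn. Perform $k$ rounds, and let $H_r$ be the space reached after round $r$, so that
$$H_0\subseteq H_1\subseteq\dots\subseteq H_k .$$
Let $\Psi$ be the final model and put $A_i=\Psi(q_i)$. Then $0\le A_i\le1$, and every earlier model is a compression of $\Psi$.

Fix $i$ and $r<k$. Round $r+1$ produced a space $M$, with $H_r\subseteq M\subseteq H_{r+1}$, such that the compression of $A_i$ to $M$ is a projection. So $M$ is spanned by vectors $\xi$ with $\langle\xi,A_i\xi\rangle=0$ or $\langle\xi,(1-A_i)\xi\rangle=0$. By (2), each such vector satisfies $A_i\xi=0$ or $A_i\xi=\xi$. Therefore
$$A_iH_r\subseteq H_{r+1},\qquad (A_i^2-A_i)H_r=0\qquad(0\le r<k). \tag{4}$$

Let $\Pi_j$ be the orthogonal projection of $H_k$ onto the space of the $j$th block of $\Psi$. It commutes with every $A_i$. Consider those $j$ for which $\Pi_jH_0\ne0$. The $k+1$ spaces
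$$\Pi_jH_0\subseteq\Pi_jH_1\subseteq\dots\subseteq\Pi_jH_k$$
have dimensions in $\{1,\dots,k\}$, so two consecutive ones are equal. Say
$$L_j:=\Pi_jH_r=\Pi_jH_{r+1},$$
where $r<k$ may depend on $j$. Applying $\Pi_j$ to (4) gives
$$A_iL_j\subseteq L_j,\qquad (A_i^2-A_i)L_j=0\qquad\text{for all } i.$$
So the compression of the $j$th block to $L_j$ is a block that is $q_i$-sharp for all $i$.

The direct sum of these blocks is the compression of $\Psi$ to $\bigoplus_jL_j$. This space contains $H_0$, because $L_j\supseteq\Pi_jH_0$. Hence the direct sum dilates the original model. ∎

## 5. Proof of Theorem A

**If.** Let $\varphi$ be a state on a quantum $k$-AOU space $V$. The space $V$ is finite-dimensional, since finitely many generators span it. By (c) and Theorem B, there are a model $\Psi$ and a unit vector $\xi$ such that $\varphi(v)=\langle\xi,\Psi(v)\xi\rangle$ for all $v$, and every
$$P(ab|xy):=\Psi(Q(ab|xy))$$
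is a projection. For fixed $x,y$ these projections sum to $1$, so they are mutually orthogonal. Put
$$E_{xa}=\sum_bP(ab|xy),\qquad F_{yb}=\sum_aP(ab|xy).$$
By the relations on the generators, the first sum does not depend on $y$ and the second does not depend on $x$. By orthogonality, $(E_{xa})_a$ and $(F_{yb})_b$ are projection-valued measures, and
$$E_{xa}F_{yb}=P(ab|xy)=F_{yb}E_{xa}.$$
Thus $\varphi(Q(ab|xy))=\langle\xi,E_{xa}F_{yb}\xi\rangle$. Models act on finite-dimensional spaces, so this correlation is quantum.

**Only if.** Let $p$ be realized by $\xi,E_{xa},F_{yb}$ on a space $H$, and put $k=\dim H$. Let $V\subseteq B(H)$ be the span of the projections $Q(ab|xy)=E_{xa}F_{yb}$. Let $e=1$, and let $C$ consist of the positive semidefinite elements of $M_k(V)$. Then $(V,C,e)$ is a $k$-AOU space, and the generators satisfy the required linear relations.

Let $q$ be a generator. Lemma 2 gives $C\subseteq C[q]$. The inclusion $V\to B(H)$ is a $q$-sharp block, so Lemma 2 also gives $C[q]\subseteq C$. Hence $V$ is a quantum $k$-AOU space, and the state $\varphi(v)=\langle\xi,v\xi\rangle$ yields $p$. ∎

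**Remark (fixed $k$).** The same proof shows that, for each fixed $k$, the correlations given by states on quantum $k$-AOU spaces are exactly the convex combinations of quantum correlations realized in dimension at most $k$. For one inclusion, decompose $\xi$ along the blocks of $\Psi$ in the "if" part. For the other, apply the "only if" construction, with the given $k$, to a finite direct sum of realizations of dimension at most $k$. Each summand is a $q$-sharp block for every generator $q$, so Lemma 2 again gives $C[q]=C$.

## References

[ART] R. Araiza, T. Russell and M. Tomforde, *Matricial Archimedean order unit spaces and quantum correlations*, arXiv:2109.11671.

[AR1] R. Araiza and T. Russell, *An abstract characterization for projections in operator systems*, arXiv:2006.03094.

[AR2] R. Araiza and T. Russell, *Operator systems generated by projections*, arXiv:2302.12951.

[DN] M. Dannemüller and T. Netzer, *On subhomogeneous operator systems*, arXiv:2606.25531.

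[DK] K. R. Davidson and M. Kennedy, *The Choquet boundary of an operator system*, arXiv:1303.3252.

[DM] M. A. Dritschel and S. McCullough, *Boundary representations for families of representations of operator algebras and spaces*, J. Operator Theory 53 (2005), 159–167.

[H] M. Hamana, *Injective envelopes of operator systems*, Publ. Res. Inst. Math. Sci. 15 (1979), 773–785.

[HL] M. Hartz and M. Lupini, *Dilation theory in finite dimensions and matrix convexity*, arXiv:1910.03549.

[P] V. Paulsen, *Completely Bounded Maps and Operator Algebras*, Cambridge University Press, 2002.

[WW] C. Webster and S. Winkler, *The Krein–Milman theorem in operator convexity*, Trans. Amer. Math. Soc. 351 (1999), 307–322.

[X] B. Xhabli, *The super operator system structures and their applications in quantum entanglement theory*, J. Funct. Anal. 262 (2012), 1466–1497.
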